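\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title[A variational proof of Weyl laws with singular potentials]
{A variational proof of the Weyl laws for Schr\"odinger operators on compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Weyl law and the two-term Weyl law of Huang, Wang and Zhang for $-\Delta_g+V$ on a compact manifold with boundary, where $V$ is integrable and its negative part is in the Kato class. We discard a subspace of dimension $o(\la^{n-1})$ on which the potential is large, and then compare with the Laplacian by the min-max principle. The comparison uses no heat kernel, no wave equation and no estimate on the perturbed eigenfunctions.
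\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a compact smooth Riemannian manifold with smooth boundary, and let $n=\dim M\ge2$. We write $H^0$ for $-\Delta_g$ with the Dirichlet condition, the Neumann condition, or a Robin condition $\partial_\nu u+\sigma u=0$, where $\nu$ is the outer unit normal and $0\le\sigma\in C^\infty(\partial M)$. Its quadratic form is
\[
q_0(u)=\int_M|\nabla u|^2\,dx+\int_{\partial M}\sigma|u|^2\,dS,\qquad u\in\Q.
\]
Here $\Q=H^1_0(M)$ in the Dirichlet case and $\Q=H^1(M)$ otherwise, and $\sigma=0$ except in the Robin case. List the eigenvalues of $H^0$ with multiplicity as $\la_j^2$, $\la_j\ge0$, and put $N^0(\la)=\#\{j:\la_j\le\la\}$.

Seeley \cite{seeley1,seeley2} proved for the Dirichlet and Neumann problems that
\begin{equation}\label{weyl1}
N^0(\la)=c_0\la^n+O(\la^{n-1}),\qquad c_0=(2\pi)^{-n}\omega_n|M|,
\end{equation}
where $\omega_n$ denotes the volume of the Euclidean unit $n$-ball. Since $\sigma\ge0$, the Robin counting function is squeezed between these two, so it obeys \eqref{weyl1} too. When the periodic geodesic billiards form a set of measure zero, Ivrii \cite{ivrii} obtained the second term:
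\begin{equation}\label{weyl2}
N^0(\la)=c_0\la^n+c_1\la^{n-1}+o(\la^{n-1}),\qquad
c_1=\mp\tfrac14(2\pi)^{1-n}\omega_{n-1}|\partial M|,
\end{equation}
with the upper sign for the Dirichlet problem and the lower sign for the Neumann problem. See also Melrose \cite{mel}, and Duistermaat--Guillemin \cite{DG} for closed manifolds.

Huang, Wang and Zhang \cite{HWZ} showed that both formulas survive the addition of a critically singular potential. The purpose of this note is to prove their theorems by a dimension count. As in \cite{HWZ}, the classical formulas \eqref{weyl1} and \eqref{weyl2} are taken as known.

\subsection{Schr\"odinger operators}
Let $V$ be real-valued, put $V^\pm=\max\{\pm V,0\}$, and suppose that
\begin{equation}\label{condV}
V\in L^1(M),\qquad V^-\in\mathcal K(M).
\end{equation}
A function $U$ belongs to the Kato class $\mathcal K(M)$ if
\begin{equation}\label{kato}
\lim_{\delta\to0}\ \sup_{x\in M}\int_{d_g(x,y)<\delta}|U(y)|\,W_n(d_g(x,y))\,dy=0,
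\end{equation}
where $W_n(r)=r^{2-n}$ for $n\ge3$ and $W_2(r)=\log(2+r^{-1})$. We use the Kato condition only through the following standard fact, which also serves to define the operator.

\begin{lemma}\label{formlem}
If $V^-\in\mathcal K(M)$, there is a constant $b\ge0$ such that
\begin{equation}\label{form}
\int_M V^-|u|^2\,dx\le\tfrac14q_0(u)+b\|u\|^2,\qquad u\in\Q.
\end{equation}
\end{lemma}

Consider the densely defined form
\[
q_V(u)=q_0(u)+\int_MV|u|^2\,dx,\qquad
\Q_V=\{u\in\Q:\ V^+|u|^2\in L^1(M)\}.
\]
By \eqref{form}, $q_V(u)+(b+1)\|u\|^2$ is comparable to $\|u\|_{H^1}^2+\int_M V^+|u|^2\,dx$. So $q_V$ is closed and semibounded, and $\Q_V$ embeds compactly in $L^2(M)$. The associated self-adjoint operator $H_V=-\Delta_g+V$ thus has discrete spectrum. Let $N_V(\la)$ count, with multiplicity, its eigenvalues in $(-\infty,\la^2]$. Under the normalization $H_V\ge1$ of \cite{HWZ}, which we do not need, this is the number of eigenvalues $\tau_k\le\la$ of $\sqrt{H_V}$. The min-max principle says that
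\begin{equation}\label{minmax}
N_V(\la)=\max\big\{\dim F:\ F\subset\Q_V\text{ a subspace},\ q_V(u)\le\la^2\|u\|^2\ \text{for all }u\in F\big\}.
\end{equation}

\subsection{Eigenfunction bounds}
Let $E_\mu$ be the span of the eigenfunctions of $H^0$ with $\la_j\le\mu$, so that $\dim E_\mu=N^0(\mu)$. These functions are smooth up to the boundary, and hence $E_\mu\subset\Q_V$. Our second standard fact is a form of the Sobolev inequality. It does not involve $V$.

\begin{lemma}\label{eiglem}
There is a constant $C_0$ such that, for $\mu\ge1$ and any orthonormal functions $f_1,\dots,f_d\in E_\mu$,
\begin{equation}\label{eig}
\sum_{i=1}^d|f_i(x)|^2\le C_0\mu^n,\qquad x\in M.
\end{equation}
\end{lemma}

\subsection{Main results}
The following are Theorems 1.2 and 1.3 of \cite{HWZ}.

\begin{theorem}\label{thm1}
Let $(M,g)$ be as above and let $V$ satisfy \eqref{condV}. For each of the Dirichlet, Neumann and Robin conditions,
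\[
N_V(\la)=(2\pi)^{-n}\omega_n|M|\la^n+O(\la^{n-1}).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition that the periodic geodesic billiards of $(M,g)$ form a set of measure zero. Then
\[
N_V(\la)=(2\pi)^{-n}\omega_n|M|\la^n\mp\tfrac14(2\pi)^{1-n}\omega_{n-1}|\partial M|\la^{n-1}+o(\la^{n-1}),
\]
with the upper sign for the Dirichlet condition and the lower sign for the Neumann condition.
\end{theorem}

On closed manifolds these results are due to Huang--Sogge \cite{HS}. Frank--Sabin \cite{FS} treated dimension three by the Tauberian method of Avakumovi\'c, and their sharp Weyl law also allows $L^{3/2}$ potentials. The proofs in \cite{HS,HWZ} smooth the spectral projections and compare them through Duhamel's formula for the wave equation. The resulting double sums over the two spectra are then estimated in several frequency regions, using Gaussian bounds for the kernel of $e^{-tH_V}$.

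Our argument rests on a simple observation. By \eqref{eig}, the compression of $|V|$ to $E_{2\la}$ has trace $O(\la^n)$, so only $O(\la^{n-1})$ of its eigenvalues exceed $\la$. Off the corresponding eigenvectors, the potential moves the energy $\la^2$ by $O(\la)$, and therefore moves the frequency by $O(1)$. Frequencies above $2\la$ are handled by \eqref{form} alone. Since nothing is required of the eigenfunctions of $H_V$, the proof also applies beyond the Kato class; see Remark~\ref{rem}.

The individual devices are not new. Splitting $V$ into a bounded part and a part with small $L^1$ norm, and pairing the latter with a bound like \eqref{eig}, is done in \cite{HWZ}. Discarding a subspace of controlled dimension is a classical variational technique; see Birman--Solomyak \cite{BS}. So is decoupling two spectral subspaces by the Cauchy--Schwarz inequality; see Pushnitski \cite[Theorem 2.7]{push}. Markus--Matsaev \cite{MM} and Shkalikov \cite{shk} proved comparison theorems with shifted counting functions for subordinate perturbations. Frank--Larson \cite{FL} used a variational comparison to obtain two-term asymptotics for Riesz means of positive order under rough Robin conditions. What we add is the combination of these devices in Proposition~\ref{comp}, which we have not seen elsewhere.

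\subsection{Paper structure}
Section 2 states a comparison estimate between $N_V$ and $N^0$ and deduces both theorems from it. Section 3 proves this estimate. For completeness, Section 4 derives Lemmas~\ref{formlem} and \ref{eiglem} from textbook inequalities.

\subsection{Notations}
The norm $\|\cdot\|$ and orthogonality refer to $L^2(M)$. We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $(M,g)$ and the boundary condition.

\section{Main argument}
Let $b$ and $C_0$ be the constants in \eqref{form} and \eqref{eig}.

\begin{prop}\label{comp}
Let $V\in L^1(M)$ satisfy \eqref{form}. If $0<\eps\le1$ and $\la\ge1+\sqrt{2b}$, then
\begin{equation}\label{compeq}
N^0(\la-\eps)-R_\eps(\la)\le N_V(\la)\le N^0(\la+\eps)+R_\eps(\la),
\end{equation}
where
\[
R_\eps(\la)=2^{n+1}C_0\,\eps^{-1}\la^{n-1}\int_{\{|V|>\eps\la/2\}}|V|\,dx.
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
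Since $V\in L^1(M)$, dominated convergence gives $R_\eps(\la)=o(\la^{n-1})$ for each fixed $\eps$. Theorem~\ref{thm1} now follows from \eqref{weyl1} and \eqref{compeq} with $\eps=1$.

In the setting of Theorem~\ref{thm2}, formula \eqref{weyl2} gives, for fixed $\eps$,
\[
N^0(\la\pm\eps)=c_0\la^n+(c_1\pm nc_0\eps)\la^{n-1}+o(\la^{n-1}).
\]
Hence \eqref{compeq} yields
\[
\limsup_{\la\to\infty}\la^{1-n}\big|N_V(\la)-c_0\la^n-c_1\la^{n-1}\big|\le nc_0\eps,
\]
and we let $\eps\to0$.
\end{proof}

\section{Proof of the comparison estimate}
We first isolate the directions in which the potential is large.

\begin{lemma}\label{bad}
Let $V\in L^1(M)$, $\mu\ge1$ and $h>0$. There is a subspace $B\subset E_\mu$ such that
\[
\dim B\le\frac{2C_0\mu^n}{h}\int_{\{|V|>h/2\}}|V|\,dx
\]
and $\int_M|V||v|^2\,dx\le h\|v\|^2$ for all $v\in E_\mu\cap B^\perp$.
\end{lemma}

\begin{proof}
Diagonalize the Hermitian form $\int_M|V||v|^2\,dx$ in an orthonormal basis of the finite-dimensional space $E_\mu$. Let $B$ be the span of the basis vectors $f_1,\dots,f_d$ whose eigenvalues exceed $h$. The second assertion is then immediate. The function $\rho=\sum_{i=1}^d|f_i|^2$ has integral $d$, and $\rho\le C_0\mu^n$ by \eqref{eig}. Integrating separately over $\{|V|\le h/2\}$ and its complement, we get
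\[
hd\le\int_M|V|\rho\,dx\le\frac{hd}{2}+C_0\mu^n\int_{\{|V|>h/2\}}|V|\,dx,
\]
which is the first assertion.
\end{proof}

To prove Proposition~\ref{comp}, apply the lemma with $\mu=2\la$ and $h=\eps\la$. We obtain $B\subset E_{2\la}$ with $\dim B\le R_\eps(\la)$ and
\begin{equation}\label{good}
\int_M|V||v|^2\,dx\le\eps\la\|v\|^2,\qquad v\in E_{2\la}\cap B^\perp.
\end{equation}

\subsection{Lower bound}
The space $E_{\la-\eps}\cap B^\perp$ has dimension at least $N^0(\la-\eps)-\dim B$. By \eqref{good} and $\eps\le\la$, its elements satisfy
\[
q_V(u)\le\big((\la-\eps)^2+\eps\la\big)\|u\|^2\le\la^2\|u\|^2.
\]
So \eqref{minmax} gives the first inequality in \eqref{compeq}.

\subsection{Upper bound}
Let $F\subset\Q_V$ be a subspace with $\dim F>N^0(\la+\eps)+\dim B$. It contains some $u\ne0$ orthogonal to both $E_{\la+\eps}$ and $B$. Write $u=v+w$ with $v\in E_{2\la}$ and $w\perp E_{2\la}$. As $E_{\la+\eps}$ and $B$ are contained in $E_{2\la}$, the function $v$ is also orthogonal to both. Thus \eqref{good} applies to $v$, and expansion in the eigenfunctions of $H^0$ gives
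\[
q_0(u)=q_0(v)+q_0(w),\qquad q_0(v)\ge(\la+\eps)^2\|v\|^2,\qquad q_0(w)\ge4\la^2\|w\|^2.
\]
We have $V|u|^2\ge-2|V||v|^2-2V^-|w|^2$ pointwise. Using \eqref{good} for $v$ and \eqref{form} for $w$, we find
\begin{align*}
q_V(u)&\ge q_0(v)-2\eps\la\|v\|^2+\tfrac12q_0(w)-2b\|w\|^2\\
&\ge(\la^2+\eps^2)\|v\|^2+(2\la^2-2b)\|w\|^2\\
&>\la^2\|u\|^2,
\end{align*}
because $\la^2>2b$ and $u\ne0$. Hence $F$ is not admissible in \eqref{minmax}, and the second inequality in \eqref{compeq} follows. This proves Proposition~\ref{comp}.\qed

\begin{remark}\label{rem}
Both theorems hold for every real $V\in L^1(M)$ that satisfies \eqref{form} with $\frac14$ replaced by some $a\in(0,1)$. The operator $H_V$ is defined as before. Choose $\theta\in(a,1)$ and $K\ge2$ with $(1-a/\theta)K^2\ge2$. Apply Lemma~\ref{bad} with $\mu=K\la$ and $h=(1-\theta)\eps\la$, so that still $\dim B=o(\la^{n-1})$ for fixed $\eps$. The lower bound is unchanged. For the upper bound, split $u$ at the frequency $K\la$ and use $|u|^2\le(1-\theta)^{-1}|v|^2+\theta^{-1}|w|^2$. This gives
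\[
q_V(u)\ge\big((\la+\eps)^2-\eps\la\big)\|v\|^2+(2\la^2-b/\theta)\|w\|^2>\la^2\|u\|^2
\]
for large $\la$, and we conclude as in Section 2. By the Sobolev inequality, this covers $V^-\in\mathcal K(M)+L^{n/2}(M)$ in every dimension $n\ge3$.
\end{remark}

\section{Proof of the form and eigenfunction bounds}
Nothing in this section is new.

\begin{proof}[Proof of Lemma \ref{formlem}]
We recall the Euclidean case; see \cite{AS} or \cite[Section 1.2]{CFKS}. If $U\ge0$ is compactly supported in $\R^n$ and satisfies \eqref{kato} for the Euclidean metric, then for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eucl}
\int_{\R^n}U|f|^2\,dx\le\eta\|\nabla f\|_{L^2(\R^n)}^2+C_\eta\|f\|_{L^2(\R^n)}^2,\qquad f\in H^1(\R^n).
\end{equation}

Cover $M$ by finitely many coordinate balls and half-balls in which the metric, distance and volume are comparable to the Euclidean ones. Let $\{\chi_i\}$ be a smooth subordinate partition of unity. Fix $i$, regard $S=\operatorname{supp}\chi_i$ as a compact subset of $\R^n$, and let $U$ equal $V^-$ on $S$ and $0$ elsewhere. Then $U$ satisfies the Euclidean Kato condition. Indeed, for centers $x\in S$ this follows from \eqref{kato}, and any other center can be replaced by a nearest point $x'\in S$, since $|x'-y|\le2|x-y|$ for $y\in S$.

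Extend $\chi_iu$ by zero to $f\in H^1(\R^n)$, after an even reflection across the flat boundary in the case of a half-ball. Then \eqref{eucl} gives
\[
\int_MV^-|\chi_iu|^2\,dx\ls\eta\|\nabla u\|^2+(\eta+C_\eta)\|u\|^2.
\]
Now sum over $i$, use $|u|^2\ls\sum_i|\chi_iu|^2$ and $\|\nabla u\|^2\le q_0(u)$, and take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eiglem}]
For $u\in E_\mu$ we have
\[
\|u\|_{H^{2n}}\ls\|(1+H^0)^nu\|,\qquad
\|u\|_{L^\infty}\ls\|u\|_{H^{2n}}^{1/4}\|u\|^{3/4}.
\]
The first inequality is elliptic regularity for the three boundary problems \cite[Chapter 5]{taylor}. The second is the Sobolev interpolation inequality \cite[Theorem 5.8]{AF}, applied in charts. Since $\|(1+H^0)^nu\|\le(2\mu^2)^n\|u\|$, they give
\[
\|u\|_{L^\infty}^2\le C_0\mu^n\|u\|^2,\qquad u\in E_\mu.
\]
Fix $x\in M$ and take $u=\sum_i\overline{f_i(x)}f_i$. Both $u(x)$ and $\|u\|^2$ equal $\sum_i|f_i(x)|^2$, so \eqref{eig} follows.
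\end{proof}

\end{document}
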